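\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Horton self-similarity of Kingman's tree]{A short proof of Horton self-similarity for Kingman's coalescent tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the root-Horton law of Kovchegov and Zaliapin for Kingman's coalescent tree. The governing differential equations are obtained as exact identities for generating functions, so no hydrodynamic limit is needed. One comparison of two solutions then yields two bounded monotone sequences, and the theorem follows. The same argument proves the ratio-Horton law, and a second comparison proves the geometric law. Both were conjectured by Kovchegov and Zaliapin.
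\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The subject of this paper is {\it Horton self-similarity}: the number $N_k$ of branches of order $k$ in a large binary tree often falls off like $R^{-k}$. The orders come from the work of Horton and Strahler on river networks \cite{Horton,Strahler}. Perfect binary trees have $R=2$, and critical binary Galton-Watson trees have $R=4$ \cite{Shreve,BWW}.

Kovchegov and Zaliapin \cite{KZ17} studied the tree of Kingman's coalescent with $N$ particles. They proved that $N_k/N$ has a limit $\cN_k$ and that $\cN_k^{-1/k}$ converges to some $R\in[2,4]$, numerically $3.043827\ldots$ Their proof has two parts. The first derives a system of ordinary differential equations (ODEs) as a hydrodynamic limit of the coalescent. This takes three appendices in \cite{KZ17}, and was shortened in \cite[Sect.~8]{KZ20} by an appeal to Kurtz's theory of density dependent population processes. The second part analyzes the solutions $h_k$ of a rescaled system. It bounds $\cN_k$ on both sides through $L^2$ identities, and adapts an intersection argument of Drmota \cite{Drmota} to show that $h_{k+1}(1)/h_k(1)$ is monotone.

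We remove the hydrodynamic limit. The function $h_k$ is the generating function of the probabilities that Kingman's tree with $n$ leaves has order at most $k$, and the ODEs are the Horton-Strahler rule applied at the root. The convergence of $N_k/N$ is then a law of large numbers for a function of an i.i.d.\ sequence. This way of counting vertices is due to Devroye \cite{Devroye}; see also \cite{Aldous,HJ}.

From the second part we keep the idea of intersecting $h_k$ with a rescaled $h_{k+1}$, and the Cauchy-Schwarz bound $R\le4$. The new point is that this comparison also makes $h_k(1)\cN_{k+1}$ monotone. A one-line upper bound then replaces the $L^2$ identities and the two-sided estimate, and the conclusion improves to $\cN_k/\cN_{k+1}\to R$. One more comparison shows that $\cN_kR^k$ converges. These two stronger laws are conjectured in \cite[Sect.~9]{KZ17}, and we know of no earlier proof. Beyond calculus and elementary probability we use only the ergodic theorem.

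Sections~\ref{self} and~\ref{coalescent} define the Horton laws and the coalescent tree, and Sect.~\ref{results} states the results. The ODEs and the limits $\cN_k$ are obtained in Sect.~\ref{ode}. The Horton laws are proved in Sect.~\ref{existence}, and Sect.~\ref{discussion} adds closing comments.

\section{Horton self-similar trees}
\label{self}

All trees below are finite, rooted and binary.

\subsection{Orders and branches}
A leaf has {\it Horton-Strahler order} $1$. A vertex whose children have orders $i$ and $j$ has order $\max(i,j)$ if $i\ne j$, and $i+1$ if $i=j$. The order $\ord(T)$ of a tree $T$ is that of its root.

A {\it branch} is a maximal connected set of vertices of equal order, and $N_k$ is the number of branches of order $k$. A vertex shares its order with at most one child, so a branch is a path. We call its end farthest from the root its {\it initial vertex}. For $k\ge1$, two branches of order $k$ end at the children of each initial vertex of order $k+1$. Hence
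\begin{equation}\label{two}
N_k\ge 2N_{k+1}.
\end{equation}

\subsection{Horton laws}

\begin{Def}
Consider a sequence of random trees with $N$ leaves, $N\to\infty$. Suppose that for each $k\ge1$ the fraction $N_k/N$ converges in probability to a constant $\cN_k$, the {\it asymptotic Horton ratio}. The {\it root}, {\it ratio} and {\it geometric Horton laws} with exponent $R\in(0,\infty)$ state, respectively, that as $k\to\infty$
\[
\cN_k^{-1/k}\to R,\qquad \cN_k/\cN_{k+1}\to R,\qquad \cN_kR^k\to C\in(0,\infty).
\]
\end{Def}

The geometric law implies the ratio law, and the ratio law implies the root law.

\section{Kingman's coalescent and its tree}
\label{coalescent}

\subsection{Coalescent tree}
Kingman's $N$-coalescent \cite{Kingman} starts from $N$ particles, each forming its own cluster, and merges every pair of clusters at the same rate. Its tree has a leaf for each particle and an internal vertex for each merger. Orders do not depend on the merger times. So all that matters is that, at each step and given the past, the merging pair is uniform among the pairs of current clusters.

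\subsection{Construction from white noise}
Let $U_i$, $i\in\mathbb Z$, be independent and uniform on $(0,1)$. Arrange the sites $1,\dots,N$ in a row, and close the {\it gap} $i$ between the sites $i$ and $i+1$ at time $U_i$. Each closure merges two adjacent blocks of sites. Let $T_N$ be the tree of these mergers. Its leaves are the sites and its internal vertices are the gaps $1,\dots,N-1$.

The next fact is well known; it is a form of \cite[Theorem~2]{KZ17}.

\begin{lem}\label{noise}
As a combinatorial tree, $T_N$ is distributed as the tree of Kingman's $N$-coalescent.
\end{lem}

\begin{proof}
Put the $N$ particles on the sites in uniformly random order, independently of $(U_i)$. Suppose that, given the partitions of the particles seen so far, the arrangement of the $m$ current clusters in the row is uniform. This is true at the start. Whatever the past, the next gap to close is uniform among the $m-1$ open ones. Choosing an arrangement of $m$ clusters and an open gap is the same as choosing an ordered pair of clusters to merge and an arrangement of the resulting $m-1$ clusters. So the merging pair is uniform and, given this pair, the new arrangement is uniform. The lemma follows by induction.
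\end{proof}

\section{Statement of results}
\label{results}

Define functions $h_k$ on $[0,1]$ by $h_0\equiv0$, $h_{k+1}(0)=1$ and
\begin{equation}\label{ODE}
h_{k+1}'=2h_kh_{k+1}-h_k^2=h_{k+1}^2-(h_{k+1}-h_k)^2,\qquad k\ge0.
\end{equation}
Each equation is linear in $h_{k+1}$, so it has a unique smooth solution on the whole of $[0,1]$. In particular, $h_1\equiv1$.

Our first statement is the main theorem of \cite{KZ17}, with the ratio law added.

\begin{thm}\label{main}
For the tree of Kingman's $N$-coalescent and each $k\ge1$, the fraction $N_k/N$ converges in probability, as $N\to\infty$, to
\[
\cN_k=\int_0^1\big(1-(1-x)h_{k-1}(x)\big)^2\,dx .
\]
The limits
\[
R=\lim_{k\to\infty}\cN_k^{-1/k}
=\lim_{k\to\infty}\frac{\cN_k}{\cN_{k+1}}
=\lim_{k\to\infty}\frac{h_{k+1}(1)}{h_k(1)}
\]
exist and are equal, and $2\le R\le4$.
\end{thm}

The second statement is not needed for the first.

\begin{thm}\label{geometric}
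The sequence $\cN_kR^k$ has a finite positive limit.
\end{thm}

\section{Horton ODEs for Kingman's coalescent}
\label{ode}

This section identifies the functions $h_k$ and proves the first assertion of Theorem~\ref{main}.

\subsection{Generating functions}

\begin{lem}\label{gf}
Let $p_k(n)=P(\ord(T_n)\le k)$. Then for $k\ge0$ and $0\le x<1$,
\[
h_k(x)=\sum_{n\ge1}p_k(n)\,x^{n-1}.
\]
\end{lem}

\begin{proof}
Let $n\ge2$. The root of $T_n$ is the gap $i$ that closes last, which is uniform on $\{1,\dots,n-1\}$. Given $i$, the closing times on its two sides are in independent uniform relative orders. So the two subtrees of the root are independent copies of $T_i$ and $T_{n-i}$. The root has order at most $k+1$ exactly when one subtree has order at most $k$ and the other has order at most $k+1$. By inclusion-exclusion and symmetry,
\[
(n-1)\,p_{k+1}(n)=\sum_{i=1}^{n-1}\big[2p_k(i)\,p_{k+1}(n-i)-p_k(i)\,p_k(n-i)\big].
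\]
Multiplying by $x^{n-2}$ and summing over $n\ge2$ shows that the series satisfy \eqref{ODE}. Since $p_0\equiv0$ and $p_{k+1}(1)=1$, they equal the $h_k$ by uniqueness.
\end{proof}

Put $F_k(x)=1-(1-x)h_k(x)$. By Lemma~\ref{gf},
\begin{equation}\label{F}
F_k(x)=\sum_{n\ge1}(1-x)x^{n-1}P(\ord(T_n)>k),\qquad 0\le x<1.
\end{equation}
The two series and continuity give
\begin{equation}\label{basic}
h_k\le h_{k+1}\quad\text{and}\quad F_k\ge0\qquad\text{on }[0,1].
\end{equation}

\subsection{Law of large numbers}
We use the ergodic theorem in the following form \cite[Ch.~6]{Durrett}: if $f$ is bounded and measurable and $\xi_i=f\big((U_{i+j})_{j\in\mathbb Z}\big)$, then $(\xi_1+\dots+\xi_n)/n\to E\xi_0$ in $L^1$.

\begin{lem}\label{lln}
For the trees $T_N$ and each $k\ge0$,
\[
\frac{N_{k+1}}{N}\to\cN_{k+1}=\int_0^1F_k^2(x)\,dx\qquad\text{in }L^1.
\]
\end{lem}

\begin{proof}
The vertices of order greater than $k$, if there are any, form a subtree containing the root. Its leaves are the initial vertices of order $k+1$. It has one more leaf than it has vertices with two children. So $N_{k+1}$ differs by at most $1$ from the number of vertices of $T_N$ with two children of order greater than $k$.

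Now close the gaps on all of $\mathbb Z$. Let $\xi_i$ be the indicator that both blocks joined by gap $i$ have merger trees of order greater than $k$. Given $U_i=x$, these blocks extend to the nearest gaps on either side with closing time above $x$. They are therefore independent, and each has $n$ sites with probability $(1-x)x^{n-1}$. Given $n$, the closing times inside a block are i.i.d.\ uniform on $(0,x)$, so its tree is a copy of $T_n$. By \eqref{F}, $E\xi_i=\int_0^1F_k^2\,dx$.

A gap $i\in\{1,\dots,N-1\}$ joins the same blocks in $T_N$ as on $\mathbb Z$, unless $U_i$ is the largest of $U_1,\dots,U_i$ or the largest of $U_i,\dots,U_{N-1}$. Hence
\[
E\Big|N_{k+1}-\sum_{i=1}^{N-1}\xi_i\Big|\le1+\sum_{i=1}^{N-1}\Big(\frac1i+\frac1{N-i}\Big)=O(\log N).
\]
Divide by $N$ and apply the ergodic theorem.
\end{proof}

\section{The Horton laws}
\label{existence}

Write $a_k=h_k(1)$. By \eqref{basic}, $1=a_1\le a_2\le\cdots$.

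\subsection{Proof of the existence of the Horton exponent}
Theorem~\ref{main} rests on two lemmas, proved in Sects.~\ref{pfupper} and~\ref{pfmono}.

\begin{lem}\label{upper}
For all $k\ge1$ we have $a_k\cN_{k+1}\le1$.
\end{lem}

\begin{lem}\label{mono}
For $k\ge1$, the sequence $a_{k+1}/a_k$ is nonincreasing and the sequence $a_k\cN_{k+1}$ is nondecreasing.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{noise} and~\ref{lln} give the convergence of $N_k/N$. By Lemmas~\ref{upper} and~\ref{mono}, $a_{k+1}/a_k$ decreases to a limit $R\ge1$, while $c_k=a_k\cN_{k+1}$ increases from $c_1=\int_0^1x^2dx=1/3$ to a limit $c\le1$. Therefore
\[
\frac{\cN_{k+1}}{\cN_{k+2}}=\frac{c_k}{c_{k+1}}\cdot\frac{a_{k+1}}{a_k}\to R .
\]
The product $\prod_{j<k}(\cN_j/\cN_{j+1})$ equals $1/\cN_k$, so $\cN_k^{-1/k}\to R$ as well.

Inequality \eqref{two} gives $R\ge2$. For the upper bound, rewrite \eqref{ODE} as
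\begin{equation}\label{ODEF}
\big((1-x)F_{k+1}\big)'=F_k^2-2F_kF_{k+1}.
\end{equation}
The function $(1-x)F_{k+1}$ vanishes at $0$ and $1$. Integration and the Cauchy-Schwarz inequality give
\[
\cN_{k+1}=2\int_0^1F_kF_{k+1}\,dx\le2\sqrt{\cN_{k+1}\cN_{k+2}},
\]
so $R\le4$.
\end{proof}

\subsection{Proof of Lemma~\ref{upper}}
\label{pfupper}
For $k\ge1$ we have $h_k\ge1$ and, by \eqref{ODE}, $h_k'\le h_k^2$. Integrating $(1/h_k)'\ge-1$ over $[x,1]$ gives
\begin{equation}\label{riccati}
h_k(x)\ge\frac{a_k}{1+a_k(1-x)} .
\end{equation}
Thus $0\le F_k(x)\le(1+a_k(1-x))^{-1}$. Squaring and integrating, we get $\cN_{k+1}\le1/(1+a_k)$. \qed

\subsection{Proof of Lemma~\ref{mono}}
\label{pfmono}
Call a sequence $u_0\le u_1\le\cdots$ of $C^1$ functions on $[0,1]$ a {\it solution} if $u_{j+1}'=2u_ju_{j+1}-u_j^2$ for all $j\ge0$. Part (b) below is a form of the intersection property used in \cite{Drmota,KZ17}.

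\begin{prop}\label{compare}
Let $(u_j)$ and $(v_j)$ be solutions with $u_j(0)\ge v_j(0)$ for all $j\ge1$, and let $k\ge0$.
\begin{itemize}
\item[(a)] If $u_k\ge v_k$ on $[0,y]$, then $u_{k+1}\ge v_{k+1}$ on $[0,y]$.
\item[(b)] If $u_0<v_0$ on $[0,1]$ and $u_k(1)\ge v_k(1)$, then $u_k\ge v_k$ on $[0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
The differences $d_j=u_j-v_j$ satisfy
\[
d_{j+1}'=(u_j+v_j)\,d_{j+1}+(u_{j+1}-u_j+v_{j+1}-v_j)\,d_j .
\]
With $\mu_j(x)=\exp\big(-\int_0^x(u_j+v_j)\big)$, this reads
\begin{equation}\label{sign}
(\mu_jd_{j+1})'=\beta_jd_j\qquad\text{for a function }\beta_j\ge0 .
\end{equation}
Since $d_{j+1}(0)\ge0$, part (a) follows.

For (b) it suffices to show that each $d_j$, once negative, stays negative up to $x=1$. This holds for $d_0$. Assume it for $d_j$, and let $d_{j+1}(y)<0$. By (a), $d_j$ is negative somewhere in $[0,y]$, and hence on all of $[y,1]$. By \eqref{sign}, $\mu_jd_{j+1}$ is nonincreasing on $[y,1]$, so $d_{j+1}$ stays negative there.
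\end{proof}

\begin{proof}[Proof of Lemma~\ref{mono}]
Fix $k\ge1$, let $\gamma=a_k/a_{k+1}\in(0,1]$, and put
\[
v_j(x)=\gamma\,h_{j+1}(1-\gamma+\gamma x),\qquad j\ge0 .
\]
By \eqref{ODE} and \eqref{basic}, both $(h_j)$ and $(v_j)$ are solutions, and
\[
v_j(0)=1-F_{j+1}(1-\gamma)\le1=h_j(0)\qquad\text{for }j\ge1 .
\]
Also $h_0\equiv0<\gamma\equiv v_0$, and $h_k(1)=v_k(1)$ by the choice of $\gamma$. Proposition~\ref{compare}(b) gives $h_k\ge v_k$ on $[0,1]$. This has two consequences.

First, $h_{k+1}\ge v_{k+1}$ by Proposition~\ref{compare}(a). At $x=1$ this says $a_{k+1}\ge\gamma a_{k+2}$, that is, $a_{k+2}/a_{k+1}\le a_{k+1}/a_k$.

Second, $F_{k+1}(1-\gamma+\gamma x)=1-(1-x)v_k(x)\ge F_k(x)\ge0$. Hence
\[
\cN_{k+2}\ge\int_{1-\gamma}^1F_{k+1}^2(y)\,dy\ge\gamma\int_0^1F_k^2(x)\,dx=\gamma\,\cN_{k+1},
\]
that is, $a_{k+1}\cN_{k+2}\ge a_k\cN_{k+1}$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

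\subsection{Proof of the geometric law}
Here we use the classical invariance of Riccati equations under M\"obius changes of variable, which the system \eqref{ODE} inherits.

\begin{proof}[Proof of Theorem~\ref{geometric}]
We know that $a_k\cN_{k+1}\to c\in[1/3,1]$. The positive sequence $a_kR^{-k}$ is nondecreasing, because $a_{k+1}/a_k\ge R$. So it suffices to show that this sequence is bounded.

Fix $k\ge1$ and put
\[
w(x)=\frac{a_k}{1+a_k(1-x)},\qquad \varphi(x)=\frac{x}{1+a_k(1-x)} .
\]
Then $\varphi$ is an increasing bijection of $[0,1]$, and
\[
\varphi'(x)=\frac{1+a_k}{(1+a_k(1-x))^2},\qquad \varphi''=2w\varphi',\qquad w'=w^2 .
\]
Let $v_j=w+\varphi'\,h_j(\varphi)$ for $j\ge0$. These functions are nondecreasing in $j$, and by \eqref{ODE}
\begin{align*}
v_{j+1}'&=w^2+2w\varphi'h_{j+1}(\varphi)+(\varphi')^2\Big[h_{j+1}^2(\varphi)-\big(h_{j+1}(\varphi)-h_j(\varphi)\big)^2\Big]\\
&=v_{j+1}^2-(v_{j+1}-v_j)^2 .
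\end{align*}
So $(v_j)$ is a solution. We have $v_j(0)=1$ for $j\ge1$, and $v_0=w\le h_k$ by \eqref{riccati}. Repeated use of Proposition~\ref{compare}(a) with $u_j=h_{k+j}$ gives $h_{k+j}\ge v_j$ for all $j$. At $x=1$ this yields
\[
a_{k+j}\ge a_k+(1+a_k)\,a_j .
\]
Divide by $a_j$ and let $j\to\infty$. We obtain $R^k\ge1+a_k$, so $a_kR^{-k}\le1$.
\end{proof}

\section{Discussion}
\label{discussion}

Kingman's coalescent tree obeys all three Horton laws of Sect.~\ref{self}. The proofs also enclose the exponent:
\[
\big(1+h_k(1)\big)^{1/k}\le R\le\frac{h_{k+1}(1)}{h_k(1)},\qquad k\ge1,
\]
and both bounds tend to $R$. Since $h_2(x)=(1+e^{2x})/2$, the case $k=2$ shows that $R>2$. We do not obtain a closed form for $R$.

The other expression for $\cN_k$ given in \cite{KZ17} follows by a change of variable. Put $t=2x/(1-x)$ and $g_k(t)=(1-x)F_{k-1}(x)$. Then $g_1(t)=2/(2+t)$ and $g_k(0)=0$ for $k\ge2$, while \eqref{ODEF} and Lemma~\ref{lln} become
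\[
g_{k+1}'=\tfrac12g_k^2-g_kg_{k+1},\qquad \cN_k=\tfrac12\int_0^\infty g_k^2(t)\,dt .
\]

The hydrodynamic limit of \cite{KZ17,KZ20} also describes how the numbers of clusters of each order evolve in time, which we have not studied. Our shortcut depends on Lemma~\ref{noise}, and so on the collision kernel being constant.

\end{document}
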